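\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Prob}{\mathcal{P}}
\numberwithin{equation}{section}

\subjclass[2020]{37A30, 22F30}
\keywords{Pointwise equidistribution, mean ergodic theorem, upper density}

\title[A Short Proof of Pointwise Equidistribution]{A Short Proof of Pointwise Equidistribution for Translates of Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

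\begin{abstract}
Let $\mu$ and $\nu$ be probability measures on a locally compact, second countable space $X$, and let $T_n:X\to X$ be maps with $\frac1N\sum_{n=1}^N (T_n)_\ast\nu\to\mu$.
Khalil proved, under an ergodicity hypothesis, that for $\nu$-almost every $x$ the measures $\frac1N\sum_{n=1}^N\delta_{T_nx}$ tend to $\mu$ along a set of times of upper density one.
We give a short proof whose only input from ergodic theory is the mean ergodic theorem.
It produces a set of times which does not depend on $x$, and it yields the application to homogeneous spaces without Ratner's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Equidistribution theorems are often first proved on average over the starting point.
One is given probability measures $\mu$ and $\nu$ on a space $X$ and maps $T_n:X\to X$, and one shows that
\begin{equation}\label{eq:mean}
\nu_N:=\frac1N\sum_{n=1}^N (T_n)_\ast\nu\xrightarrow{N\to\infty}\mu .
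\end{equation}
The measure $\nu_N$ is the $\nu$-average of the empirical measures
\begin{equation}\label{eq:empirical}
\lambda_N^x:=\frac1N\sum_{n=1}^N\delta_{T_nx},
\end{equation}
and one would like to know how much of~\eqref{eq:mean} survives for a single $\nu$-typical point $x$.

In several special settings $\lambda_N^x$, or its analogue for a flow, tends to $\mu$ almost surely.
Chaika and Eskin~\cite{CE} proved this for circles in moduli spaces of flat surfaces, and Shi~\cite{Shi} for pieces of certain unipotent orbits in homogeneous spaces.
Kleinbock, Shi and Weiss~\cite{KSW} obtained error rates.

Khalil~\cite{Kh} found general theorems which start from~\eqref{eq:mean} and give convergence along a set $A(x)$ of upper density one.
His proofs transfer the maximal inequality on $\ell^1(\Z)$ to the non-invariant measure $\nu$, at the cost of shifting the starting time.
They then assemble $A(x)$ by inductive constructions carried out separately at each point.

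Forni~\cite[Corollary 1.7]{Fo} later gave a softer proof for circle arcs pushed by the diagonal flow of an $SL(2,\R)$-action, and suggested that it extends to Khalil's setting.
He takes limits in the space of measures on the space of measures, and identifies them by the extremality of ergodic measures.
He then obtains $A(x)$ from Egorov's theorem and a recursion at each point.

\subsection{Statement of Results}
The purpose of this note is to prove Khalil's theorems directly, with none of these tools.

Throughout, $X$ is a locally compact, second countable Hausdorff space and $\Prob(X)$ is the set of Borel probability measures on $X$.
Limits of measures are weak-$\ast$ limits, that is, they are tested against $C_c(X)$.
The \emph{upper density} of $A\subseteq\N$ is $\limsup_{N}\#(A\cap[1,N])/N$.

We begin with the powers of one transformation.

\begin{theorem}\label{thm:single}
Let $T:X\to X$ be continuous, and let $\mu\in\Prob(X)$ be $T$-invariant and ergodic.
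Suppose that $\nu\in\Prob(X)$ satisfies $\frac1N\sum_{n=0}^{N-1}T^n_\ast\nu\to\mu$.
Then there is a set $A\subseteq\N$ of upper density $1$ such that, for $\nu$-almost every $x$,
\[
\lim_{\substack{N\to\infty\\ N\in A}}\frac1N\sum_{n=0}^{N-1}\psi(T^nx)=\int\psi\,d\mu
\qquad\text{for all }\psi\in C_c(X).
\]
\end{theorem}

This is~\cite[Theorem 1.1]{Kh}, except that the set $A$ there depends on $x$.
For a general sequence of maps, the role of $T$ is played by an auxiliary transformation $S$.

\begin{theorem}\label{thm:sequence}
Let $S:X\to X$ be continuous, and let $\mu\in\Prob(X)$ be $S$-invariant and ergodic.
Let $\nu\in\Prob(X)$, and let $T_n:X\to X$ be Borel maps.
In the notation of~\eqref{eq:mean} and~\eqref{eq:empirical}, suppose that
\begin{enumerate}
\item $\nu_N\to\mu$;
\item for $\nu$-almost every $x$, every limit point of $(\lambda_N^x)_N$ which belongs to $\Prob(X)$ is $S$-invariant.
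\end{enumerate}
Then there is a set $A\subseteq\N$ of upper density $1$ such that, for $\nu$-almost every $x$,
\[
\lim_{\substack{N\to\infty\\ N\in A}}\frac1N\sum_{n=1}^{N}\psi(T_nx)=\int\psi\,d\mu
\qquad\text{for all }\psi\in C_c(X).
\]
\end{theorem}

This contains~\cite[Theorem 1.2]{Kh}, where again $A$ depends on $x$.
That theorem also asks that the $T_n$ be continuous, and that a $\sigma$-compact $\mu$-null set carry all the other ergodic measures of $S$.
We make no use of such a set, nor of the ergodic decomposition; see Remark~\ref{rem:Z}.

Both theorems are proved in the same way.
Up to an error tending to zero, we bound the distance from $\lambda_N^x$ to $\mu$ by $\int r\,d\lambda_N^x$, where $r$ is a single \emph{non-negative} function which is small on average.
Since
\begin{equation}\label{eq:monotone}
\lambda_N^x\le k\,\lambda_{kL}^x\qquad\text{whenever } L\le N\le kL,
\end{equation}
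an estimate at the one time $kL$ controls the whole interval $[L,kL]$.
The set $A$ is a union of such intervals, one for each $k$.

The ingredients are old.
The function $r$ comes from averaging an ergodic average a second time, a device used in~\cite[\S3]{Kh} and credited there to Bourgain~\cite{Bo}.
For a single transformation, this device shows that the ergodic averages converge in $L^1(\nu)$; to our knowledge such mean convergence goes back to Furstenberg's use of generic measures~\cite{Fu}.
Almost sure convergence along some common subsequence, with no control of its density, is a known consequence; see for instance the remark in~\cite[\S4.2]{Ho}.
Inequality~\eqref{eq:monotone} is the monotonicity familiar from Etemadi's proof of the strong law of large numbers~\cite{Et}, where the ratio $k$ is close to $1$.
Our observation is that it can be used with $k\to\infty$, because $r$ may be chosen after $k$.
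It then replaces both the maximal inequality and the pointwise construction of $A(x)$.

\subsection{Translates of Orbits of Lie Groups}
Let $\Gamma$ be a lattice in a connected semisimple Lie group $G$, and write $\mu_{G/\Gamma}$ for the invariant probability measure on $G/\Gamma$.
Let $H<G$ be a closed connected subgroup whose orbit $H\Gamma$ is closed and carries an $H$-invariant probability measure $\mu_H$.
Following~\cite{Kh}, call $(g_n)\subset G$ a \emph{Ratner sequence} for $H$ if some non-trivial $\mathrm{Ad}$-unipotent element $u$ preserves all limit points of $\frac1N\sum_{n=1}^N\delta_{g_nx}$ for $\mu_H$-almost every $x$.

\begin{theorem}\label{thm:homogeneous}
Let $(g_n)$ be a Ratner sequence for $H$ whose element $u$ acts ergodically on $(G/\Gamma,\mu_{G/\Gamma})$, and suppose that $\frac1N\sum_{n=1}^N(g_n)_\ast\mu_H\to\mu_{G/\Gamma}$.
Then there is a set $A\subseteq\N$ of upper density $1$ such that, for $\mu_H$-almost every $x$,
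\[
\lim_{\substack{N\to\infty\\ N\in A}}\frac1N\sum_{n=1}^N\delta_{g_nx}=\mu_{G/\Gamma}.
\]
\end{theorem}

With $A$ depending on $x$, this is~\cite[Theorem 1.3]{Kh}, which is proved there using Ratner's classification of invariant measures~\cite{Ra}.
Ergodicity of $u$ is left implicit in that statement.
It is used in the proof given there, and it cannot be omitted (Example~\ref{ex:reducible}).
It is automatic if $G$ has finite center and no compact factors, $\Gamma$ is irreducible and $\mathrm{Ad}(u)\neq I$.
Indeed, for such $G$ and $\Gamma$, Moore's theorem~\cite{Mo} says that every element generating an unbounded subgroup acts ergodically.
The construction of Ratner sequences in~\cite{Kh} is a separate matter, which we do not revisit.

In \S\ref{sec:majorant} we show how the functions $r$ produce the set $A$.
We construct these functions for Theorem~\ref{thm:single} in \S\ref{sec:single} and for Theorem~\ref{thm:sequence} in \S\ref{sec:sequence}.
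Theorem~\ref{thm:homogeneous} is deduced in \S\ref{sec:homogeneous}.
The remark and the examples are not used in the proofs.

\section{A Substitute for the Maximal Inequality}\label{sec:majorant}

Write $\lambda(f)=\int f\,d\lambda$.
Fix a sequence $(\psi_j)_{j\ge1}$ which is uniformly dense in the set $\{\psi\in C_c(X):0\le\psi\le1\}$.
Then
\[
d(\lambda,\lambda')=\sum_{j\ge1}2^{-j}\,|\lambda(\psi_j)-\lambda'(\psi_j)|
\]
is a metric on $\Prob(X)$ which is bounded by $1$ and induces weak-$\ast$ convergence.
We will use two textbook facts about sequences in $\Prob(X)$; see~\cite[Chapter 13]{Kl}.
\begin{enumerate}
\item[(P1)] If $\lambda_N\to\lambda$ and $\lambda\in\Prob(X)$, then $(\lambda_N)$ is tight, and $\lambda_N(f)\to\lambda(f)$ for every bounded continuous $f$.
\item[(P2)] Every tight sequence has a limit point in $\Prob(X)$.
\end{enumerate}
Here \emph{tight} means that for each $\e>0$ there is a compact $K$ with $\lambda_N(X\setminus K)\le\e$ for all $N$.

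In this section $\mu,\nu\in\Prob(X)$ and the Borel maps $T_n$ are arbitrary.
The definitions of $\nu_N$ and $\lambda_N^x$ give $\int\lambda_N^x(r)\,d\nu(x)=\nu_N(r)$ for every Borel function $r\ge0$.

\begin{definition}
A Borel function $r:X\to[0,\infty]$ is an \emph{$\e$-majorant} if
\begin{enumerate}
\item[(a)] $\limsup_N\nu_N(r)<\e$;
\item[(b)] $\limsup_N\big(d(\lambda_N^x,\mu)-\lambda_N^x(r)\big)\le0$ for $\nu$-almost every $x$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:majorant}
Suppose that an $\e$-majorant exists for every $\e>0$.
Then there is a set $A\subseteq\N$ of upper density $1$ such that $\lambda_N^x\to\mu$ along $A$ for $\nu$-almost every $x$.
\end{proposition}

\begin{proof}
Fix $k\in\N$ and let $r$ be a $k^{-3}$-majorant. Put
\[
\eta_L(x)=\sup_{N\ge L}\big(d(\lambda_N^x,\mu)-\lambda_N^x(r)\big)^+ .
\]
Then $0\le\eta_L\le1$, and $\eta_L\to0$ almost everywhere by (b), so $\nu(\eta_L)\to0$.
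Since $r\ge0$, inequality~\eqref{eq:monotone} gives
\[
D_{k,L}(x):=\max_{L\le N\le kL}d(\lambda_N^x,\mu)\le k\,\lambda_{kL}^x(r)+\eta_L(x).
\]
Integrating, we get $\nu(D_{k,L})\le k\,\nu_{kL}(r)+\nu(\eta_L)$.
By (a), this is less than $k^{-2}$ for some $L=L_k\in\N$.

The function $\sum_kD_{k,L_k}$ is therefore $\nu$-integrable, so $D_{k,L_k}(x)\to0$ for almost every $x$.
As each interval $[L_k,kL_k]$ is bounded, for such $x$ we have $d(\lambda_N^x,\mu)\to0$ along
\[
A=\N\cap\bigcup_{k\ge1}[L_k,kL_k].
\]
Finally, $A$ contains a proportion at least $1-1/k$ of the integers in $[1,kL_k]$, so its upper density is $1$.
\end{proof}

\section{A Birkhoff-Type Theorem for a Single Transformation}\label{sec:single}

Let $S:X\to X$ be continuous, and let $\mu\in\Prob(X)$ be $S$-invariant and ergodic. Define
\[
A_M\psi=\frac1M\sum_{m=0}^{M-1}\psi\circ S^m,
\qquad
F_M=\sum_{j\ge1}2^{-j}\,|A_M\psi_j-\mu(\psi_j)|.
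\]
The function $F_M$ is continuous and takes values in $[0,1]$.
By the mean ergodic theorem, $A_M\psi_j\to\mu(\psi_j)$ in $L^1(\mu)$ for each $j$. Hence
\begin{equation}\label{eq:small}
\mu(F_M)\xrightarrow{M\to\infty}0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Take $S=T$ and $T_n=T^{n-1}$, so that $\lambda_N^x(f)=A_Nf(x)$.
Shifting the range of summation by $m$ changes $A_N\psi_j$ by at most $m/N$.
Thus $|A_N\psi_j-A_NA_M\psi_j|\le M/N$, and so
\[
|A_N\psi_j-\mu(\psi_j)|\le A_N\big(|A_M\psi_j-\mu(\psi_j)|\big)+\frac MN .
\]
Summing over $j$ with weights $2^{-j}$ gives $d(\lambda_N^x,\mu)\le\lambda_N^x(F_M)+M/N$ for every $x$.
Moreover, $\nu_N(F_M)\to\mu(F_M)$ by (P1).
Given $\e>0$, it follows from~\eqref{eq:small} that $F_M$ is an $\e$-majorant for large $M$.
Now apply Proposition~\ref{prop:majorant}.
\end{proof}

\begin{example}
One cannot ask for a set of positive lower density, even one depending on $x$.
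Let $T$ be the shift on $\{0,1\}^{\N}$ and let $\mu$ be the point mass at $(0,0,\dots)$.
Take independent random digits $\xi_j$, with $\xi_j=1$ having probability $1/j$.
Let $\nu$ be the law of the sequence given by $x_n=\xi_j$ for $j!\le n<(j+1)!$.
Then $\nu\{x_n=1\}\to0$, so $T^n_\ast\nu\to\mu$.

By the Borel--Cantelli lemma, almost surely $\xi_j=1$ for infinitely many $j$.
For such $j$ and $2\cdot j!\le N<(j+1)!$, at least half of $x_1,\dots,x_N$ equal $1$.
A set along which the empirical measures of $x$ tend to $\mu$ must miss all but finitely many of these intervals, so it has lower density $0$.
\end{example}

\section{A Birkhoff-Type Theorem for Sequences of Transformations}\label{sec:sequence}

We keep the functions $F_M$ of the previous section.
If $\lambda\in\Prob(X)$ is $S$-invariant, then $\lambda(\psi_j)-\mu(\psi_j)=\lambda\big(A_M\psi_j-\mu(\psi_j)\big)$ for each $j$, and therefore
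\begin{equation}\label{eq:invariant}
d(\lambda,\mu)\le\lambda(F_M).
\end{equation}
When $X$ is compact, this already makes $F_M$ a majorant.
In general we add a term which prevents escape of mass.

\begin{proof}[Proof of Theorem~\ref{thm:sequence}]
Let $\e>0$. By Proposition~\ref{prop:majorant}, it is enough to find an $\e$-majorant.
Use~\eqref{eq:small} to fix $M$ with $\mu(F_M)<\e/2$.
By hypothesis (1) and (P1), there are compact sets $K_1\subseteq K_2\subseteq\cdots$ with $\nu_N(X\setminus K_i)\le2^{-i-1}\e$ for all $N$ and $i$. Set
\[
r=F_M+\sum_{i\ge1}\mathbf 1_{X\setminus K_i}.
\]
Then $\limsup_N\nu_N(r)\le\mu(F_M)+\e/2<\e$ by (P1), which is (a).

Suppose that (b) fails at a point $x$ for which hypothesis (2) holds.
Then for some $\delta>0$ and infinitely many $N$,
\begin{equation}\label{eq:bad}
\lambda_N^x(r)+\delta\le d(\lambda_N^x,\mu)\le1 .
\end{equation}
Since $r\ge i$ outside $K_i$, these measures satisfy $\lambda_N^x(X\setminus K_i)\le1/i$ for all $i$.
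By (P2) they have a limit point $\lambda\in\Prob(X)$, and $\lambda$ is $S$-invariant by (2).
As $r\ge F_M$ and $F_M$ is bounded and continuous, passing to the limit in~\eqref{eq:bad} gives $\lambda(F_M)+\delta\le d(\lambda,\mu)$.
This contradicts~\eqref{eq:invariant}.
\end{proof}

\begin{remark}\label{rem:Z}
The $\sigma$-compact set required in~\cite[Theorem 1.2]{Kh} always exists.
Indeed,
\[
Z=\Big\{\liminf_{M\to\infty}F_M>0\Big\}=\bigcup_{m\ge1}\bigcap_{M\ge m}\{F_M\ge1/m\}
\]
is a countable union of closed sets, hence $\sigma$-compact.
For each ergodic $S$-invariant $\lambda\in\Prob(X)$, Birkhoff's theorem gives $F_M\to d(\lambda,\mu)$ at $\lambda$-almost every point.
Thus $\mu(Z)=0$, while $\lambda(Z)=1$ if $\lambda\ne\mu$.
\end{remark}

\section{Proof of Theorem~\ref{thm:homogeneous}}\label{sec:homogeneous}

\begin{proof}
Apply Theorem~\ref{thm:sequence} on $X=G/\Gamma$, with $\mu=\mu_{G/\Gamma}$, $\nu=\mu_H$, $T_nx=g_nx$ and $Sx=ux$.
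Ergodicity and hypothesis (1) are assumed, and hypothesis (2) holds by the definition of a Ratner sequence.
\end{proof}

The argument does not use that $u$ is unipotent or that $\mu_H$ is homogeneous.
Ergodicity, on the other hand, is needed.

\begin{example}\label{ex:reducible}
Let $G=H=SL_2(\R)\times SL_2(\R)$ and $\Gamma=SL_2(\Z)\times SL_2(\Z)$.
Let $u=(v,I)$ with $v\ne I$ unipotent, and put $g_n=u^n$.
Then $(g_n)$ is a Ratner sequence, and $(g_n)_\ast\mu_H=\mu_{G/\Gamma}$ for all $n$.
However, the second coordinate of $g_nx$ does not depend on $n$.
Hence, for every $x$, no subsequence of the empirical measures tends to $\mu_{G/\Gamma}$.
\end{example}

\end{document}
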